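\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Id}{Id}

\title[Morse index rigidity for $\alpha$-harmonic spheres]{A short proof of sharp Morse index rigidity for $\alpha$-harmonic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao and Zhu proved that, for $n\geq3$ and $\alpha$ close to $1$, a nonconstant $\alpha$-harmonic map $\Sph^2\to\Sph^n$ with bounded energy and Morse index below $3(n-2)$ is an isometry onto a great $2$-sphere, and that this threshold is sharp. We give a short proof, which also shows that the energy bound is unnecessary. When no bubble forms, rigidity follows from Hersch's test functions and a balance identity. When two bubbles form, one estimate for the Green function of the cylinder gives both the decay and the leading term of the map on the neck.
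\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

\subsection{Background and motivation}

Let $\Sph^n\subset\R^{n+1}$ be the unit sphere, and let $g$ be the round metric of $\Sph^2$. For $\kappa>0$ and $\alpha>1$, a map $u:\Sph^2\to\Sph^n$ is \emph{$\alpha$-harmonic} if it is a critical point of
\[
 E_{\alpha,\kappa}(u)=\frac12\int_{\Sph^2}(\kappa+|du|^2)^\alpha\,dA .
\]
Sacks and Uhlenbeck \cite{SU} used these functionals to construct harmonic spheres in the limit $\alpha\searrow1$. Micallef and Moore \cite{MM} showed that the construction also controls the Morse index.

Unlike the Dirichlet energy, $E_{\alpha,\kappa}$ is not M\"obius invariant, and so it selects among harmonic maps. For $\kappa=2$ and $\alpha$ near $1$, Lamm, Malchiodi and Micallef \cite{LMM1,LMM2} proved that an $\alpha$-harmonic map $\Sph^2\to\Sph^2$ of degree $\pm1$ and low energy is an isometry. They asked in \cite{LMM2} whether an index bound can take the place of the energy bound.

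Gao and Zhu \cite{GZ} recently found the sharp index bound for the targets $\Sph^n$, $n\geq3$, among maps of uniformly bounded energy. Their proof passes through nodal domain theory, Codazzi tensors and the Alexandrov--Fenchel inequality, and a continuation argument in $\alpha$. It then uses the energy identity and no-neck theorem of Li and Zhu \cite{LZ}, followed by a neck analysis in several stages. The purpose of this paper is to give a direct proof of their theorem.

\subsection{The rigidity theorem}

We write $\ind u$ for the Morse index of $u$ as a critical point of $E_{\alpha,\kappa}$ among maps into $\Sph^n$.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $\kappa>0$. There is $\alpha_0=\alpha_0(n,\kappa)>1$ such that the following statements hold for $1<\alpha<\alpha_0$.
\begin{enumerate}
\item If $u:\Sph^2\to\Sph^n$ is a smooth nonconstant $\alpha$-harmonic map with $\ind u<3(n-2)$, then $u(x)=Bx$ for a linear isometry $B:\R^3\to\R^{n+1}$.
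\item Each map $x\mapsto Bx$ of this form has Morse index $n-2$ and nullity $3n-3$.
\item The functional $E_{\alpha,\kappa}$ has a smooth minimizer $v_\alpha$ among maps $\Sph^2\to\Sph^2$ of degree $2$. Regarded as a map into a great $2$-sphere of $\Sph^n$, it has Morse index exactly $3(n-2)$. Moreover, $E_{\alpha,\kappa}(v_\alpha)\to2\pi\kappa+8\pi$ as $\alpha\searrow1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{GZ}. There, part (1) has the additional hypothesis $E_{\alpha,\kappa}(u)\leq\Lambda$, and $\alpha_0$ depends on $\Lambda$. By part (3), the strict inequality in (1) cannot be relaxed, even under an energy bound with any $\Lambda>2\pi\kappa+8\pi$. The paper \cite{GZ} has further results, notably the rigidity of $\alpha$-harmonic diffeomorphisms for all $\alpha>1$. We neither use nor reprove those.
\end{remark}

\subsection{Outline of the proof}

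Consider a sequence of maps as in (1), with $\alpha\searrow1$. Every nonconstant harmonic limit costs at least $n-2$ negative directions, so there are at most two such limits. The balance identity \eqref{eq:balance} then leaves two cases: either the maps converge in $C^1$, or they blow up at exactly two points. In the second case one finds $n-2$ more negative directions, by cutting rotational Jacobi fields in the middle of the neck.

This plan is due to Gao and Zhu. We also take from \cite{GZ} the use of the two conservation laws to find a sign change on the neck, the comparison of $\alpha-1$ with the bubble scales, and the argument for part (3). Our proof differs in three places.

First, in the convergent case we insert Hersch's balanced conformal maps \cite{He} into a scalar quadratic form of index one. The resulting inequality forces $|du|^2\equiv2$. This one-page argument replaces the nodal theory, the convex geometry and the continuation in $\alpha$.

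Second, we treat the neck with the single convolution inequality \eqref{eq:green}. Applied to $u$, it gives exponential decay. Applied to $u$ minus its two bubbles, it gives the leading term, of the form found by Yin \cite{Yin} for harmonic maps. The decay needs no prior control of the weight $(\kappa+|du|^2)^{\alpha-1}$, because the weight enters only through a weighted average over circles. For this reason we need neither the energy identity nor the no-neck theorem. The extra negative directions then come from a linear cutoff.

Third, the index bound by itself shows that each harmonic limit has finite energy. Here we combine two classical devices: stability outside a compact set, as in Fischer-Colbrie \cite{FC}, and averaging over conformal fields of the target, as in Leung \cite{Le}.

Apart from standard elliptic theory, we quote the regularity and removable singularity theorems of \cite{SU}, and the facts about harmonic spheres listed in Theorem~\ref{thm:quoted}. No result of \cite{GZ} is assumed.

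\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects identities and quoted results. Section~\ref{sec:blowup} reduces the problem to the two cases above. These are treated in Sections~\ref{sec:nobubble} and~\ref{sec:neck}. Section~\ref{sec:end} studies the degree $2$ minimizers and finishes the proof.

\section{Variational identities and harmonic spheres}\label{sec:prelim}

In this section, we recall the second variation and two conservation laws, and then state the results on harmonic spheres that we need. Throughout, $u:\Sph^2\to\Sph^n$ is smooth and $\alpha$-harmonic, and
\[
 \eps=\alpha-1,\qquad \rho=|du|^2,\qquad w=(\kappa+\rho)^\eps .
\]
Harmonic maps are included as the case $\eps=0$. In conformal coordinates, $g$ is $\lambda^2$ times the flat metric, and $D$ and $\Delta$ are the flat gradient and the flat Laplacian $\partial_1^2+\partial_2^2$. Thus $\rho=\lambda^{-2}|Du|^2$.

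\subsection{The second variation and the scalar form}

The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
 -\Div(w\nabla u)=w\rho\,u .
\end{equation}
For fields $V,W:\Sph^2\to\R^{n+1}$ orthogonal to $u$, the second variation is $\alpha$ times
\begin{equation}\label{eq:hess}
 H_u(V,W)=\int w\bigl(\langle dV,dW\rangle-\rho\,V\cdot W\bigr)
 +2\eps\int\frac{w}{\kappa+\rho}\langle du,dV\rangle\langle du,dW\rangle .
\end{equation}
The second term has density at most $2\eps w|dV||dW|$ in absolute value. Since target rotations preserve the energy,
\begin{equation}\label{eq:jacobi}
 H_u(Ku,W)=0\qquad\text{for all }K\in\mathfrak{so}(n+1)\text{ and all }W .
\end{equation}

Let $I(u)$ and $N(u)$ be the index and nullity of the scalar form
\[
 Q_u(f,f)=\int w\bigl(|df|^2-\rho f^2\bigr).
\]
By \eqref{eq:EL}, the coordinates of $u$ lie in the kernel of $Q_u$. Suppose that $u$ takes values in a great sphere $\Sph^r$. Then $H_u(f\xi,f\xi)=Q_u(f,f)$ for each constant unit vector $\xi\perp\R^{r+1}$, and \eqref{eq:hess} splits orthogonally:
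\begin{equation}\label{eq:split}
 H_u=\bigl(\text{the form $H_u$ for the target }\Sph^r\bigr)\oplus Q_u^{\oplus(n-r)} .
\end{equation}

\begin{lemma}\label{lem:spectrum}
Let $\alpha_j\searrow1$, and let $u_j$ be $\alpha_j$-harmonic maps converging in $C^1(\Sph^2)$ to a harmonic map $u$. Suppose that the image of $u$ is a great $2$-sphere and that $N(u)=3$. Then, for large $j$, we have $I(u_j)=I(u)$ and $u_j$ takes values in a great $2$-sphere.
\end{lemma}

\begin{proof}
The coefficients of $Q_{u_j}$ converge uniformly, so the eigenvalues converge. Hence $I(u_j)\geq I(u)$ and $I(u_j)+N(u_j)\leq I(u)+3$ for large $j$. On the other hand, $N(u_j)\geq\dim\operatorname{span}u_j(\Sph^2)\geq3$. All these inequalities must be equalities.
\end{proof}

\subsection{Conservation laws}

Write $a\wedge b=ab^T-ba^T$. Equation \eqref{eq:EL} gives $\Div(w\,u\wedge\nabla u)=0$. Let $(s,\theta)\in\R\times S^1$ be conformal coordinates on $\Sph^2$ minus two points. Each circle $\{s=\text{const}\}$ bounds a disc, so on each such circle
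\begin{equation}\label{eq:flux}
 \int_{S^1}w\,u\wedge u_s\,d\theta=0 .
\end{equation}
Since $(u\wedge u_s)u=-u_s$, it follows that $\int wu_s\,d\theta=-\int w\,(u\wedge u_s)(u-u(s,0))\,d\theta$. Therefore
\begin{equation}\label{eq:meanflux}
 \Bigl|\int_{S^1}w\,u_s\,d\theta\Bigr|\leq\pi\max_\theta|Du|^2\int_{S^1}w\,d\theta .
\end{equation}

The second law concerns the stress tensor
\[
 T=\alpha w\,\langle du\otimes du\rangle-\tfrac12\bigl((\kappa+\rho)^\alpha-\kappa^\alpha\bigr)g .
\]
By \eqref{eq:EL} we have $\Div(w\langle du\otimes du\rangle)=\frac12w\,d\rho$, so $\Div T=0$. The trace of $T$ is $\eps\Theta_\alpha(\rho)$, where
\[
 \Theta_\alpha(r)=\alpha\int_0^r t(\kappa+t)^{\alpha-2}\,dt .
\]
The function $\Theta_1$ is strictly increasing, and
\begin{equation}\label{eq:theta}
 \Theta_\alpha\geq\kappa^\eps\Theta_1\geq0,\qquad \Theta_1(r)\leq r,\qquad \lim_{r\to\infty}\Theta_1(r)/r=1 .
\end{equation}
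For a conformal vector field $X$ and a domain $\Omega$ with outer unit normal $\nu$, the divergence theorem gives
\begin{equation}\label{eq:pohozaev}
 \int_{\partial\Omega}T(X,\nu)=\frac\eps2\int_\Omega\Theta_\alpha(\rho)\Div X .
\end{equation}
Take $\Omega=\Sph^2$ and $X=\nabla(a\cdot x)$ with $a\in\R^3$. For $\alpha>1$ we obtain the \emph{balance identity}, which goes back to \cite{SU}:
\begin{equation}\label{eq:balance}
 \int_{\Sph^2}\Theta_\alpha(\rho)\,x\,dA=0 .
\end{equation}

\subsection{An interior estimate and the index of harmonic spheres}

The next lemma is a form of the basic estimate in \cite{SU}.

\begin{lemma}\label{lem:interior}
Suppose that $|Du|+|D\log\lambda|\leq A$ on a coordinate disc $B_1$. If $\eps$ is smaller than a constant depending only on $n$, then
\[
 \|D^2u\|_{L^4(B_{1/2})}\leq C(A)\sup_{B_1}|Du|,\qquad
 \bigl\|\Delta u+|Du|^2u\bigr\|_{L^4(B_{1/2})}\leq C(A)\,\eps\sup_{B_1}|Du| .
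\]
\end{lemma}

\begin{proof}
Equation \eqref{eq:EL} reads $\Delta u+|Du|^2u=-D\log w\cdot Du$. Hence
\[
 \bigl|\Delta u+|Du|^2u\bigr|\leq2\eps\bigl(|D^2u|+|D\log\lambda||Du|\bigr).
\]
Apply the Calder\'on--Zygmund inequality to $\chi(u-u(0))$, where $\chi$ is a cutoff function. This gives $\|\chi D^2u\|_{L^4}\leq C\eps\|\chi D^2u\|_{L^4}+C(A)\sup|Du|$, and both claims follow.
\end{proof}

Consequently, if $\alpha_j\searrow1$ and both $Du_j$ and $D\log\lambda_j$ are locally bounded, then a subsequence of $u_j$ converges in $C^1_{\rm loc}$ to a harmonic map.

\begin{theorem}[Known results]\label{thm:quoted}
Let $\omega:\Sph^2\to\Sph^n$ be a nonconstant harmonic map.
\begin{enumerate}
\item[(a)] \textup{(Calabi \cite{Ca}, Barbosa \cite{Ba})} The map $\omega$ is weakly conformal. The smallest great sphere containing its image has even dimension $2m$, and $\int|d\omega|^2=8\pi d$ for an integer $d\geq m(m+1)/2$.
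\item[(b)] \textup{(Ejiri \cite{Ej}; see \cite[Section 4]{KNPP})} If $d\geq2$, then $I(\omega)\geq d+1$.
\item[(c)] \textup{(Karpukhin \cite{Ka})} As a map into $\Sph^{2m}$, $\omega$ has Morse index at least $(2m-2)I(\omega)$.
\item[(d)] \textup{(Montiel--Ros \cite{MR})} If $m=1$ and all branch values of $\omega$ lie on a great circle, then $I(\omega)=2d-1$ and $N(\omega)=3$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:harmonic}
A nonconstant harmonic map $\omega:\Sph^2\to\Sph^n$ with $\ind\omega<3(n-2)$ is a conformal diffeomorphism onto a great $2$-sphere. It satisfies $\int|d\omega|^2=8\pi$, $I(\omega)=1$, $N(\omega)=3$ and $\ind\omega\geq n-2$.
\end{corollary}

\begin{proof}
By (c) and \eqref{eq:split}, we have $\ind\omega\geq(n-2)I(\omega)$, so $I(\omega)\leq2$. Then (b) and (a) give $d=m=1$. By conformal invariance, $Q_\omega$ is equivalent to the form $\int(|df|^2-2f^2)$ on the round sphere, which has index $1$ and nullity $3$.
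\end{proof}

\section{Blow-up under the index bound}\label{sec:blowup}

In this section, we show that a sequence of low index either converges or blows up at exactly two points. From here to the end of Section~\ref{sec:neck}, we fix $\alpha_j\searrow1$ and nonconstant $\alpha_j$-harmonic maps $u_j:\Sph^2\to\Sph^n$ with
\begin{equation}\label{eq:hyp}
 \ind u_j<3(n-2).
\end{equation}
We pass to subsequences without relabeling, and constants are independent of $j$.

\subsection{Harmonic components}

Let $\phi_j:\C\cup\{\infty\}\to\Sph^2$ be conformal diffeomorphisms, with $\phi_j^*g=\lambda_j^2|dz|^2$. Let $\Omega$ be the complement of a finite set in $\C$. Suppose that $D\log\lambda_j$ is locally bounded on $\Omega$, and that $u_j\circ\phi_j$ converges in $C^1_{\rm loc}(\Omega)$ to a nonconstant harmonic map $\omega$. We then call $\omega$ a \emph{component}. Two components are \emph{separated} if, for all compact subsets $K,K'$ of their domains, the sets $\phi_j(K)$ and $\phi_j'(K')$ are disjoint for large $j$.

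\begin{lemma}\label{lem:component}
Every component extends to a conformal diffeomorphism onto a great $2$-sphere. There is a compact set $K\subset\Omega$ such that, for large $j$, the form $H_{u_j}$ is negative definite on an $(n-2)$-dimensional space of fields supported in $\phi_j(K)$. In particular, no subsequence has three pairwise separated components.
\end{lemma}

\begin{proof}
We first transplant variations, as in the usual proof of lower semicontinuity of the index (compare \cite{MM,MoRe}). Write $u_j$ for $u_j\circ\phi_j$, and fix $z_0\in\Omega$. The ratio $\lambda_j/\lambda_j(z_0)$ is locally bounded above and below. Since the total area is $4\pi$, the function $\lambda_j$ is locally bounded. Hence
\[
 \lambda_j(z_0)^{2\eps_j}w_j=\bigl(\lambda_j(z_0)/\lambda_j\bigr)^{2\eps_j}\bigl(\kappa\lambda_j^2+|Du_j|^2\bigr)^{\eps_j}
\]
is locally bounded, and tends to $1$ wherever $D\omega\neq0$. This holds almost everywhere, because $\omega$ is real analytic. For a field $V$ along $\omega$ with compact support in $\Omega$, put $V_j=V-(V\cdot u_j)u_j$. Dominated convergence in \eqref{eq:hess} gives
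\begin{equation}\label{eq:transplant}
 \lambda_j(z_0)^{2\eps_j}H_{u_j}(V_j,V_j)\longrightarrow H_\omega(V,V).
\end{equation}
So $\omega$ has index less than $3(n-2)$ for compactly supported variations.

Each puncture of $\Omega$, including $\infty$, therefore has a punctured neighborhood on which $\omega$ is stable. Otherwise there would be infinitely many negative directions with disjoint supports. Let $f$ have compact support in such a neighborhood. Summing over $V=f(\xi-(\xi\cdot\omega)\omega)$, for $\xi$ in an orthonormal basis of $\R^{n+1}$, we get
\[
 0\leq\sum_\xi H_\omega(V,V)=n\int|df|^2-(n-2)\int|d\omega|^2f^2 .
\]
Since $n\geq3$, logarithmic cutoffs show that $\omega$ has finite energy near the puncture. By \cite[Theorem 3.6]{SU}, it extends to a smooth harmonic sphere.

Points have zero capacity, so removing the punctures does not change the index. Corollary~\ref{cor:harmonic} now applies to $\omega$, and \eqref{eq:transplant} produces the required fields. Three pairwise separated components would contradict \eqref{eq:hyp}.
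\end{proof}

Components arise wherever the gradient is unbounded. Indeed, suppose that $z_j\to z_*$, that $D\log\lambda_j$ is bounded near $z_*$, and that $\tau_j=|D(u_j\circ\phi_j)(z_j)|^{-1/2}\to0$. Maximize $(\tau_j-|z-z_j|)|D(u_j\circ\phi_j)(z)|$, and rescale about the maximum point so that the gradient there has length $1$. The rescaled maps have gradient at most $2$ on discs that exhaust $\C$. A subsequence therefore yields a component with $\Omega=\C$, whose compact subsets shrink to $z_*$. We call it a \emph{bubble}.

\subsection{Reduction to two cases}

Bubbles at distinct points of $\Sph^2$ are separated. After passing to a subsequence, there is thus a set $\mathcal S\subset\Sph^2$ of at most two points with the following properties. The maximum of $\rho_j$ over any neighborhood of a point of $\mathcal S$ tends to infinity, and $u_j\to u_\infty$ in $C^1_{\rm loc}(\Sph^2\setminus\mathcal S)$. The limit $u_\infty$ is either constant or a component. Put $\rho_\infty=|du_\infty|^2$.

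\begin{proposition}\label{prop:reduction}
The set $\mathcal S$ is empty or has exactly two points.
\end{proposition}

\begin{proof}
Suppose that $\mathcal S=\{p\}$. By \eqref{eq:balance},
\[
 \int_{\{x\cdot p>0\}}\Theta_{\alpha_j}(\rho_j)\,x\cdot p=\int_{\{x\cdot p<0\}}\Theta_{\alpha_j}(\rho_j)\,|x\cdot p| .
\]
Let $\omega$ be a bubble at $p$. On each set $\phi_j(B_R)$ we have $x\cdot p\to1$ and $\rho_j\to\infty$ uniformly, since $D\omega$ has no zeros. By \eqref{eq:theta}, the left side has lower limit at least $\int|D\omega|^2=8\pi$. The right side has limit at most $\int_{\{x\cdot p<0\}}\rho_\infty$. This is less than $8\pi$ by Lemma~\ref{lem:component}, a contradiction.
\end{proof}

\section{Rigidity in the absence of bubbles}\label{sec:nobubble}

In this section, we settle the convergent case. The test functions are the coordinates of the conformal maps
\[
 \psi_a(x)=\frac{(1-|a|^2)(x-a)}{|x-a|^2}-a,\qquad a\in\R^3,\ |a|<1,
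\]
of $\Sph^2$. They satisfy
\[
 \psi_a(x)=x-2\bigl(a-(a\cdot x)x\bigr)+O(|a|^2),\qquad
 |d\psi_a|^2=\frac{2(1-|a|^2)^2}{|x-a|^4},\qquad \int|d\psi_a|^2=8\pi .
\]

\begin{proposition}\label{prop:nobubble}
If $\mathcal S$ is empty, then $u_j$ is an isometry onto a great $2$-sphere for all large $j$.
\end{proposition}

\begin{proof}
Integrating \eqref{eq:EL} gives $\int w_j\rho_ju_j=0$. So the image of $u_j$ lies in no open hemisphere, and $u_\infty$ is not constant. By Lemmas~\ref{lem:component} and~\ref{lem:spectrum}, for large $j$ we have $I(u_j)=1$ and $u_j$ maps into a great $2$-sphere. Being $C^1$-close to an embedding, $u_j$ is a diffeomorphism onto that sphere. In particular,
\begin{equation}\label{eq:area}
 \int\rho_j\geq8\pi .
\end{equation}

Since $u_\infty$ is a conformal diffeomorphism, $\rho_\infty=|d\psi_a|^2$ for some $a$. If $a\neq0$, then $\Theta_1(\rho_\infty)$ is a strictly increasing function of $a\cdot x$, so $\int\Theta_1(\rho_\infty)\,a\cdot x>0$. This contradicts the limit of \eqref{eq:balance}. Hence $h=\rho_j-2$ tends to zero uniformly.

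We now drop the subscript $j$, put $w_0=(\kappa+2)^\eps$, and write $\|\cdot\|$ for the $L^2$ norm. The mean value theorem gives, with $o(1)$ uniform on $\Sph^2$,
\begin{gather*}
 \Theta_\alpha(\rho)-\Theta_\alpha(2)=\Bigl(\frac{2}{\kappa+2}+o(1)\Bigr)h,\qquad
 w\rho-2w_0=(1+o(1))h,\\
 w-w_0=\eps\Bigl(\frac1{\kappa+2}+o(1)\Bigr)h .
\end{gather*}
The first formula and \eqref{eq:balance} give $\int hx=o(1)\|h\|$. The second then gives $\int w\rho\,x=o(1)\|h\|$.

Near $a=0$, the map $\Psi(a)=\int w\rho\,\psi_a$ converges in $C^1$ to $2\int\psi_a$. The latter has differential $-\frac{32\pi}{3}\Id$ at $0$. By the inverse function theorem, $\Psi$ has a zero $a$ with $|a|\leq C|\Psi(0)|=o(1)\|h\|$. The density $k=|d\psi_a|^2$ thus satisfies $\|k-2\|=o(1)\|h\|$.

Each coordinate $f$ of $\psi_a$ has $Q_u(1,f)=-\int w\rho f=0$. Since $Q_u(1,1)<0$ and $I(u)=1$, it follows that $Q_u(f,f)\geq0$. Summing over the three coordinates gives $\int w(\rho-k)\leq0$. On the other hand, $\int(\rho-k)\geq0$ by \eqref{eq:area}. Therefore
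\[
 0\geq\int(w-w_0)(\rho-k)=\int(w-w_0)\bigl(h-(k-2)\bigr)=\eps\Bigl(\frac1{\kappa+2}+o(1)\Bigr)\|h\|^2 .
\]
So $\rho\equiv2$ for large $j$. The area element of $u$ is then at most $\rho/2=1$, and its integral is $4\pi$. Equality must hold everywhere, which means that $u$ is an isometry.
\end{proof}

\section{The Morse index in the presence of two bubbles}\label{sec:neck}

In this section, we exclude the remaining case. After choosing coordinates, we determine the leading term of $u_j$ in the middle of the neck, and use it to construct $n-2$ additional negative directions.

\begin{theorem}\label{thm:two}
Under \eqref{eq:hyp}, the set $\mathcal S$ cannot consist of two points.
\end{theorem}

Suppose to the contrary that $\mathcal S=\{p_-,p_+\}$. We omit the subscript $j$ throughout the section.

\subsection{Cylinder coordinates}

Let $x_\pm$ maximize $\rho$ in a fixed small disc about $p_\pm$, so that $x_\pm\to p_\pm$. Choose a convergent sequence of conformal diffeomorphisms $\Phi:\C\cup\{\infty\}\to\Sph^2$ with $\Phi(0)=x_-$ and $\Phi(\infty)=x_+$. Choose $t_\pm\to\pm\infty$ so that the maps
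\[
 z\mapsto u(\Phi(e^{t_-}z)),\qquad z\mapsto u(\Phi(e^{t_+}/z))
\]
have flat energy density $8$ at $z=0$. They subconverge to two separated components, whose densities attain the maximum value $8$ at $0$. By Lemma~\ref{lem:component}, each limit is the inverse stereographic projection followed by a linear isometry. Put
\[
 L=\tfrac12(t_+-t_-),\qquad \delta=e^{-L},\qquad \vartheta=(\cos\theta,\sin\theta)^T,
\]
and give the point $\Phi\bigl(e^{s+(t_++t_-)/2+i\theta}\bigr)$ the coordinates $(s,\theta)$. Then
\begin{equation}\label{eq:bubbles}
 u(s\pm L,\theta)\longrightarrow\omega_\pm(s,\theta)=\sech s\,A_\pm\vartheta+\tanh s\,q_\pm
 \quad\text{in }C^1_{\rm loc}(\R\times S^1),
\end{equation}
where $A_\pm:\R^2\to\R^{n+1}$ are linear isometries and $q_\pm$ are unit vectors.

A conformal diffeomorphism $\Phi$ pulls $g$ back to $4|d\zeta|^2/(|a\zeta+b|^2+|c\zeta+d|^2)^2$, with $|ad-bc|=1$. In the coordinates $(s,\theta)$, this gives
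\[
 \lambda^{-1}=\sqrt{1+\gamma^2}\,\cosh(s-s_0)+\gamma\cos(\theta-\theta_0).
\]
Because $\Phi$ converges, $\gamma$ is bounded and $s_0=-\frac12(t_++t_-)+O(1)$. In particular, $L-|s_0|\to\infty$ and $|D\log\lambda|\leq C$. Moreover, $\partial_s\log\lambda$ has the sign of $s_0-s$, and as $|s-s_0|\to\infty$ we have $\lambda\to0$ and $|\partial_s\log\lambda|\to1$, uniformly in $j$.

\begin{lemma}\label{lem:small}
We have $\kappa^\eps\leq w\leq(C\delta^{-4})^\eps$ and $|Du|\leq C$ on $\R\times S^1$. For each $\eta>0$ there is $R$ such that $|Du|\leq\eta$ on $\{|s|\leq L-R\}$ for all large $j$.
\end{lemma}

\begin{proof}
The choice of $x_\pm$ gives $\rho\leq C\max e^{2|t_\pm|}\leq Ce^{4L}$, which bounds $w$. It also gives $|Du|\leq C$ for $|s|\geq L$.

If the last claim fails, then along a subsequence $|Du(\sigma,\theta)|\geq\eta$ at points with $L-|\sigma|\to\infty$. The translates $u(\cdot+\sigma,\cdot)$ either have locally bounded gradients and subconverge to a component, or produce a bubble. In both cases we obtain a third component, separated from $\omega_\pm$. This contradicts Lemma~\ref{lem:component}. The last claim and \eqref{eq:bubbles} now bound $|Du|$ for $|s|\leq L$.
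\end{proof}

\subsection{Decay and expansion on the neck}

For a function $U$ on the cylinder, let $\bar U(s)$ be its mean over the circle, and put $\tilde U=U-\bar U$. Let $Z_k=[k,k+1]\times S^1$ for $k\in\mathbb Z$. If $U$ and the norms $\|\Delta U\|_{L^4(Z_l)}$ are bounded, then
\begin{equation}\label{eq:green}
 \max_{Z_k}|D\tilde U|\leq C\sum_{l\in\mathbb Z}e^{-|k-l|}\|\Delta U\|_{L^4(Z_l)} .
\end{equation}
To see this, let
\[
 G(s,\theta)=-\sum_{k\geq1}\frac{e^{-k|s|}\cos k\theta}{2\pi k}=\frac1{2\pi}\log\bigl|1-e^{-|s|+i\theta}\bigr| .
\]
The difference $\tilde U-G*\Delta U$ is bounded and harmonic, with zero mean on every circle, so it vanishes. Since $\|DG\|_{L^{4/3}(Z_l)}\leq Ce^{-|l|}$, H\"older's inequality gives \eqref{eq:green}.

The mean of $u$ is controlled by the flux. Substituting $u_s=\bar u_s+\tilde u_s$ in \eqref{eq:meanflux}, we find
\begin{equation}\label{eq:mean}
 |\bar u_s|\leq\pi\max_\theta|Du|^2+\frac{\bigl|\int_{S^1}w\,\tilde u_s\,d\theta\bigr|}{\int_{S^1}w\,d\theta}.
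\end{equation}
The last term is at most $\max_\theta|\tilde u_s|$, whatever the size of $w$.

\begin{lemma}\label{lem:decay}
For large $j$, we have $|Du|\leq Ce^{\frac34(|s|-L)}$ on $\R\times S^1$.
\end{lemma}

\begin{proof}
Let $m_k=\max_{Z_k}|Du|$. Lemma~\ref{lem:interior} gives
\begin{equation}\label{eq:tension}
 \bigl\|\Delta u+|Du|^2u\bigr\|_{L^4(Z_l)}\leq C\eps(m_{l-1}+m_l+m_{l+1}).
\end{equation}
By \eqref{eq:mean}, we have $m_k\leq2\max_{Z_k}|D\tilde u|+\pi m_k^2$. So \eqref{eq:green}, applied to $u$, yields
\[
 m_k\leq C\sum_le^{-|k-l|}(m_l+\eps)m_l .
\]
Put $\beta_k=e^{\frac34(|k|-L)}$, so that $\sum_le^{-|k-l|}\beta_l\leq C\beta_k$. The number $\mu=\sup_km_k/\beta_k$ is finite for each $j$. Take $\eta$ and $R$ as in Lemma~\ref{lem:small}, and let $j$ be so large that $\eps\leq\eta$. Then $(m_l+\eps)m_l$ is at most $2\eta\mu\beta_l$ if $|l|\leq L-R-1$, and at most $Ce^R\beta_l$ otherwise. Hence $\mu\leq C\eta\mu+Ce^R$, with $C$ independent of $\eta$ and $R$. Choosing $\eta=1/(2C)$ bounds $\mu$.
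\end{proof}

\begin{lemma}\label{lem:sign}
There is $c>0$ such that, for large $j$,
\begin{equation}\label{eq:sign}
 \int_{\{s=0\}}w\bigl((2\alpha-1)|u_s|^2-|u_\theta|^2\bigr)\,d\theta\geq c\,\eps .
\end{equation}
Consequently $\eps=o(\delta)$, and $w\to1$ uniformly.
\end{lemma}

\begin{proof}
The field $X=\partial_s$ extends to a conformal field on $\Sph^2$, with $\Div X=2\partial_s\log\lambda$. Apply \eqref{eq:pohozaev} on the disc $\Omega=\{s<0\}$ if $s_0\geq0$, and on $\Omega=\{s>0\}$ otherwise. In both cases
\[
 \int_{\{s=0\}}T(\partial_s,\partial_s)\,d\theta=\eps\int_\Omega\Theta_\alpha(\rho)\,|\partial_s\log\lambda|\,dA .
\]
The disc $\Omega$ contains one of the strips $\{|s\pm L|\leq1\}$. On that strip $|\partial_s\log\lambda|\to1$ and $\rho\to\infty$, and the Dirichlet energy is bounded below, by \eqref{eq:bubbles}. So \eqref{eq:theta} shows that the right side is at least $c\eps$. Since $(\kappa+\rho)^\alpha-\kappa^\alpha\geq w\rho$, we also have $T(\partial_s,\partial_s)\leq\alpha w|u_s|^2-\frac12w|Du|^2$. This proves \eqref{eq:sign}.

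By Lemmas~\ref{lem:small} and~\ref{lem:decay}, inequality \eqref{eq:sign} gives $\eps\leq C\delta^{3/2-4\eps}=o(\delta)$. Thus $\eps\log\delta\to0$, and $w\to1$ by Lemma~\ref{lem:small}.
\end{proof}

\begin{proposition}\label{prop:expansion}
In $C^1_{\rm loc}(\R\times S^1)$,
\[
 \frac{u-\bar u(0)}{\delta}\longrightarrow v=2\bigl(e^sA_++e^{-s}A_-\bigr)\vartheta .
\]
\end{proposition}

\begin{proof}
Let $\hat\omega_\pm(s,\theta)=\omega_\pm(s\mp L,\theta)$, and put
\[
 U=u-\hat\omega_+-\hat\omega_-,\qquad
 F=|Du|^2u-|D\hat\omega_+|^2\hat\omega_+-|D\hat\omega_-|^2\hat\omega_- .
\]
The maps $\hat\omega_\pm$ are harmonic, so \eqref{eq:tension} gives $\|\Delta U\|_{L^4(Z_l)}\leq C\eps+C\max_{Z_l}|F|$. By Lemmas~\ref{lem:small} and~\ref{lem:decay}, we have $|F|\leq C\min\{1,e^{\frac32(|s|-L)}\}$. Hence
\[
 e^{L-|l|}\max_{Z_l}|F|\leq Ce^{-\frac12|L-|l||}.
\]
By \eqref{eq:bubbles}, $F\to0$ uniformly on $\{|L-|s||\leq R\}$ for each fixed $R$. Dominated convergence now gives $\sum_le^{-|l|}\max_{Z_l}|F|=o(\delta)$. As $\eps=o(\delta)$, inequality \eqref{eq:green} shows that $\tilde U=o(\delta)$ in $C^1_{\rm loc}$. Therefore
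\[
 \frac{\tilde u}{\delta}=\frac{\sech(s-L)A_+\vartheta+\sech(s+L)A_-\vartheta}{\delta}+o(1)\longrightarrow v .
\]
Finally, $w\to1$ and $\tilde u_s$ has zero mean. So \eqref{eq:mean} and Lemma~\ref{lem:decay} give $\bar u_s=o(\delta)$ locally uniformly.
\end{proof}

\subsection{The additional negative variations}

Since $|u|=1$, a subsequence of $\bar u(0)$ converges to a unit vector $q$. Compose $u$ with rotations tending to the identity, so that $\bar u(0)$ is a multiple of $q$. This leaves all the preceding limits unchanged. The identity $u\cdot u_\theta=0$ gives $q\cdot v_\theta=0$, so $q$ is orthogonal to the ranges of $A_\pm$.

\begin{lemma}\label{lem:odd}
The maps $A_+$ and $A_-$ have the same range $P$. There are unit vectors $b\in P$ and $y\in\R^2$ such that $b\cdot v=4\sinh s\,(y\cdot\vartheta)$.
\end{lemma}

\begin{proof}
Project both factors in \eqref{eq:flux} onto $q^\perp$, divide by $\delta^2$, and pass to the limit at $s=0$. This gives
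\[
 0=\int_{S^1}v\wedge v_s\,d\theta=8\pi\bigl(A_-A_+^T-A_+A_-^T\bigr).
\]
So the two ranges agree, and $A_-=A_+M$ for a symmetric matrix $M\in O(2)$. In the same way, \eqref{eq:sign} gives $\int|v_s|^2\,d\theta\geq\int|v_\theta|^2\,d\theta$ at $s=0$. This excludes $M=\Id$, for which $v=4\cosh s\,A_+\vartheta$. Hence $My=-y$ for some unit vector $y$, and we take $b=A_+y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The space $\mathcal N=(\R q\oplus P)^\perp$ has dimension $n-2$. For $\xi\in\mathcal N$, consider the rotational field
\[
 Y_\xi=\tfrac14\bigl((b\cdot u)\xi-(\xi\cdot u)b\bigr).
\]
Both $b$ and $\xi$ are orthogonal to $\bar u(0)$, and $\xi\cdot v=0$. So Proposition~\ref{prop:expansion} and Lemma~\ref{lem:odd} give $Y_\xi/\delta\to\sinh s\,(y\cdot\vartheta)\xi$ in $C^1_{\rm loc}$.

Define a Lipschitz field $V_\xi$ along $u$ as follows. It is $0$ on the disc $\{s\leq-1\}$ and $Y_\xi$ on the disc $\{s\geq1\}$. On the strip $\{|s|\leq1\}$, it is the projection of $\frac{1+s}2Y_\xi(1,\theta)$ onto $u^\perp$. On this strip $u\to q$ in $C^1$, and so
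\[
 V_\xi/\delta\longrightarrow\chi(s)(y\cdot\vartheta)\xi\quad\text{in }C^1,\qquad \chi(s)=\tfrac{1+s}2\sinh1 .
\]
By \eqref{eq:jacobi}, we have $H_u(V_\xi,V_\xi)=H_u(V_\xi,V_\xi-Y_\xi)$. The integrand of the latter vanishes outside the strip. Inside the strip, $w\to1$ and $Du\to0$. Thus \eqref{eq:hess} gives
\begin{align*}
 \delta^{-2}H_u(V_\xi,V_\xi)&\longrightarrow\pi|\xi|^2\int_{-1}^1\bigl(\chi'(\chi'-\cosh s)+\chi(\chi-\sinh s)\bigr)\,ds\\
 &=\pi|\xi|^2(\sinh1)^2\Bigl(\frac76-\coth1\Bigr).
\end{align*}
Since $\coth1>1.3$, for large $j$ the fields $V_\xi$ form an $(n-2)$-dimensional space on which $H_u$ is negative definite.

Lemma~\ref{lem:component}, applied to the two bubbles, gives two more such spaces. They are supported in $\{s<-1\}$ and $\{s>1\}$, where $V_\xi$ equals $0$ and $Y_\xi$ respectively. By \eqref{eq:jacobi}, the three spaces are mutually $H_u$-orthogonal. Hence $\ind u\geq3(n-2)$, which contradicts \eqref{eq:hyp}.
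\end{proof}

\section{Degree 2 minimizers and completion of the proof}\label{sec:end}

In this section, we prove sharpness by the entropy argument of \cite{GZ}, and then assemble the proof of the main theorem.

\begin{proposition}\label{prop:sharp}
Part \textup{(3)} of Theorem~\ref{thm:main} holds for all $\alpha>1$ close to $1$.
\end{proposition}

\begin{proof}
The embedding $W^{1,2\alpha}\subset C^0$ is compact, so the direct method gives a minimizer $v_\alpha$ of degree $2$. It is smooth for $\alpha$ near $1$ by \cite[Proposition 2.3]{SU}; a scaling of $g$ reduces to the case $\kappa=1$ considered there. Its density satisfies $\int\rho\geq16\pi$. Jensen's inequality and comparison with the map $z\mapsto z^2$ give
\[
 2\pi(\kappa+4)^\alpha\leq E_{\alpha,\kappa}(v_\alpha)\leq2\pi\kappa+8\pi+C\eps .
\]
This proves the energy limit. Since $t^\alpha\geq t+\eps\,t\log t$ for $t>0$, it also gives
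\begin{equation}\label{eq:entropy}
 \int(\kappa+\rho)\log(\kappa+\rho)\leq C .
\end{equation}

Suppose that $\max\rho=r^{-2}$ with $r$ small. Lemma~\ref{lem:interior}, applied at scale $r$, shows that $\rho\geq\frac12r^{-2}$ on a disc of area $cr^2$. As $t\log t\geq-1$, the integral in \eqref{eq:entropy} is then at least $c\log(1/r)-C$. So $\rho$ is bounded uniformly as $\alpha\searrow1$.

Every sequence $v_{\alpha_j}$ with $\alpha_j\searrow1$ thus subconverges in $C^1$ to a harmonic map of degree $2$. By Theorem~\ref{thm:quoted}(a), the limit is holomorphic. It has two branch values, which lie on a great circle, so it has $I=N=3$ by Theorem~\ref{thm:quoted}(d). Lemma~\ref{lem:spectrum} now shows that $I(v_\alpha)=3$ for all $\alpha$ near $1$. A minimizer has index $0$ for the target $\Sph^2$, and so \eqref{eq:split} gives the index $3(n-2)$ in $\Sph^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
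If (1) fails for every choice of $\alpha_0$, there is a sequence of nonconstant maps satisfying \eqref{eq:hyp}, none of which is an isometry onto a great $2$-sphere. By Proposition~\ref{prop:reduction} and Theorem~\ref{thm:two}, the set $\mathcal S$ is empty along a subsequence. This contradicts Proposition~\ref{prop:nobubble}. An isometry between unit spheres is the restriction of a linear isometry, so (1) follows.

For (2), we may take $u(x)=x$, so that $\rho=2$ and $w$ is constant. For a tangent vector field $V$ on $\Sph^2$, formula \eqref{eq:hess} and integration by parts give
\begin{align*}
 w^{-1}H_u(V,V)&=\int\bigl(|\nabla V|^2-|V|^2\bigr)+\frac{2\eps}{\kappa+2}\int(\Div V)^2\\
 &=\frac12\int\bigl|\mathcal L_Vg-(\Div V)g\bigr|^2+\frac{2\eps}{\kappa+2}\int(\Div V)^2 .
\end{align*}
This form is nonnegative, and its kernel is the $3$-dimensional space of Killing fields. Also $Q_u(f,f)=w\int(|df|^2-2f^2)$ has index $1$ and nullity $3$. By \eqref{eq:split}, the index of $u$ is $n-2$ and its nullity is $3+3(n-2)=3n-3$.

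Part (3) is Proposition~\ref{prop:sharp}.
\end{proof}

\end{document}
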